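\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}_2}

\begin{document}

\title[Zeros of Wronskians]{Zeros of Wronskians of affine $\mathfrak{sl}_2$ characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~Milas attached a modular form of weight $2k+2$ to the characters of
$\asl$ at level $k$, and conjectured that its zeros lie on the unit circle.
We prove the conjecture for every $k\geq 500$, locate each zero, and find the
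limiting distribution of the zeros. The main tool is a formula which expresses
the form as the residue of a division function of non-integer index.
\end{abstract}

\maketitle

\section{Introduction}
The characters of a rational conformal field theory satisfy a linear
differential equation with modular coefficients, see \cite{MMS}, \cite{Z}.
Up to sign, the last coefficient of the equation is the Wronskian of the
derivatives of the characters divided by the Wronskian of the characters.
For the integrable $\asl$-modules of level $k$ this quotient is a holomorphic
modular form of weight $2k+2$, which we call $F_k$.

\medskip
{\bf Question.} Where are the zeros of $F_k$?
\medskip

There are several reasons to ask.
\begin{itemize}
\item The form $F_k$ vanishes identically when a linear combination of the
characters equals $1$. By \cite{M}, this happens exactly for $k=2i^2-2$,
$i\in\Z$. We call such levels \emph{exceptional}.
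\smallskip
\item The analogous quotients for the $(2,2k+1)$ Virasoro minimal models were
studied in \cite{MMO}. Modulo suitable primes, their zeros are the
supersingular $j$-invariants.
\smallskip
\item The zeros of the Eisenstein series in the standard fundamental domain
lie on the unit circle, see \cite{RS}. In 2006 Milas conjectured that the same
is true for $F_k$ at every non-exceptional level, see \cite{M}.
\end{itemize}
\medskip

As far as we know, the conjecture has only been tested numerically at small
levels. We prove it for all $k\geq500$, and show that the zeros which are not
forced by the weight are simple. We also check the levels $k\leq10$.
The levels $11\leq k\leq499$ are \emph{not} settled here. They amount to a
finite computation with rational numbers, which we have not carried out, see
Remark \ref{gap}.

Our starting point holds at all levels. Up to an explicit constant, $F_k$ equals
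\[
\Res_{z=0}\ \frac{\sigma(\la z)}{\sigma(z)^{\la^2}}\,dz,\qquad \la=\sqrt{2k+4},
\]
where $\sigma$ is the Weierstrass function. For integer $\la$ the integrand is
the classical division function. It is then elliptic and has no residue, which
accounts for the exceptional levels.

For the other levels we integrate over the boundary of the Voronoi hexagon of
the period lattice. On the unit circle, two pairs of sides give complex
conjugate oscillating terms. We show that they dominate the third pair at
enough points, and count sign changes as in \cite{RS}. The difficulty is that
$\la$ can be very close to an even integer, and then $F_k$ is much smaller than
the integrand. We overcome it by extracting the exact factor $\sin(\pi\la/2)$
from each side before making any estimate.

Section \ref{char sec} fixes the notation. The results are stated in Section
\ref{main sec} and proved in Section \ref{proof sec}.

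\section{Characters and Wronskians}\label{char sec}
Let $\tau$ be in the upper half plane, $q=e^{2\pi i\tau}$ and $D=q\,d/dq$.
We write $(v)_\infty=\prod_{s\geq1}(1-v^s)$ and $\eta=q^{1/24}(q)_\infty$.
Given a level $k\geq1$, put
\[
m=k+1,\qquad n=2m+2,\qquad \la=\sqrt n .
\]
Thus $k$ is exceptional if and only if $\la$ is an even integer.

By the Weyl--Kac formula, see \cite{K}, the normalized characters of the
irreducible integrable modules of level $k$ are
\[
\chi_a=\frac1{\eta^3}\sum_{\nu\in a+n\Z}\nu\,q^{\nu^2/2n},\qquad a=1,\dots,m .
\]
Their leading exponents $a^2/2n-1/8$ are distinct, so they are linearly
independent. With Wronskians taken with respect to $D$, set
\[
F_k=\frac{W(D\chi_1,\dots,D\chi_m)}{W(\chi_1,\dots,\chi_m)} .
\]
The constant term of $F_k$ is the product of the leading exponents. It is
non-zero if $k$ is not exceptional.

Write $2m=12d+4\delta+6\epsilon$ with $\delta\in\{0,1,2\}$ and
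$\epsilon\in\{0,1\}$. Then
\[
d=\lfloor m/2\rfloor-\lceil m/3\rceil .
\]
Like every holomorphic modular form of weight $2m$, the form $F_k$ factors as
\begin{equation}\label{Q}
F_k=\Delta^dE_4^\delta E_6^\epsilon\,Q_k(j),\qquad \deg Q_k\leq d .
\end{equation}
The function $j$ maps the arc $\{e^{i\theta}:\pi/3\leq\theta\leq\pi/2\}$
bijectively onto $[0,1728]$. The conjecture therefore says that all roots of
the polynomial $Q_k$ lie in this interval.

We use the following standard facts, see \cite{WW}, Chapters 20 and 21.
The theta function has the sum and product expansions
\begin{align}
\vartheta(z)&=2q^{1/8}\sum_{r\geq0}(-1)^rq^{r(r+1)/2}\sin(2r+1)\pi z\label{sum}\\
&=2q^{1/8}(q)_\infty\sin\pi z\prod_{s\geq1}(1-2q^s\cos2\pi z+q^{2s}),\label{prod}
\end{align}
and $\vartheta'(0)=2\pi\eta^3$. Put $\Theta=\vartheta/\vartheta'(0)$. The
$\sigma$-function of the lattice $\Z+\Z\tau$ is $e^{cz^2}\Theta(z)$, where $c$
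does not depend on $z$.

\section{Main results}\label{main sec}
\subsection{Residues}
For a lattice $\La$ define the odd meromorphic function
\[
\psi_\La(z)=\frac{\sigma(\la z;\La)}{\sigma(z;\La)^n}.
\]
It satisfies $\psi_{\om\La}(\om z)=\om^{1-n}\psi_\La(z)$. For $\La=\Z+\Z\tau$
it equals $\Theta(\la z)/\Theta(z)^n$, because $\la^2=n$.

\begin{theorem}\label{res}
Let $\La=\Z+\Z\tau$. For every $k\geq1$,
\[
F_k=\frac{(n-1)!}{\la\,(8\pi^2n)^m}\ \Res_{z=0}\psi_\La(z)\,dz .
\]
Equivalently, $(-2n)^mF_k/(n-1)!$ is the coefficient of $x^{2m}$ in
\begin{equation}\label{exp}
\exp\Big(\sum_{r\geq2}(n^r-n)\frac{B_{2r}E_{2r}}{2r\,(2r)!}\,x^{2r}\Big),
\end{equation}
where $B_{2r}$ are the Bernoulli numbers and $E_{2r}=1+O(q)$ are the
Eisenstein series.
\end{theorem}

The proof is in Section \ref{res proof}. The holomorphy of $F_k$ and its
vanishing at exceptional levels, which were found in \cite{M}, follow at once.

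\begin{rem}
Let $p=2k+3$ be prime. Then $n\equiv1\pmod p$, so the terms with $r<m$ of the
sum in \eqref{exp} vanish modulo $p$. By the von Staudt--Clausen theorem, the
term with $r=m$ is a $p$-adic unit times $E_{p-1}x^{2m}$. Hence $F_k$ divided by
its constant term is congruent to $1$ modulo $p$, cf.\ \cite{M}, \cite{MMO}.
\end{rem}

\subsection{Zeros}
For $|v|<1$ put
\[
\kappa(v)=\prod_{s\geq1}\Big(\frac{1-v^s}{1+v^s}\Big)^2,
\]
and take the branch of $\arg\kappa$ which vanishes for real $v$.
For $\tau=e^{i\theta}$, $\pi/3\leq\theta\leq\pi/2$, define the \emph{phase}
\[
\phi(\theta)=m\theta+n\arg\kappa(q).
\]
It increases strictly from $m\pi/3$ to $m\pi/2$, see Lemma \ref{phase}. For each
of the $d+1$ integers $l$ in $[m/3,m/2]$, let $\theta_l$ be the solution of
$\phi(\theta_l)=l\pi$.

\begin{theorem}\label{main}
Let $k\geq500$ be non-exceptional. Then $F_k(e^{i\theta})$ has exactly one zero
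in each of the $d$ intervals $(\theta_l,\theta_{l+1})$, and this zero is simple.
In particular, $Q_k$ has $d$ distinct roots, all in $(0,1728)$, and the
conjecture of Milas holds at level $k$.
\end{theorem}

The proof is in Section \ref{main proof}. Counting the points $\theta_l$ gives
the distribution of the zeros.

\begin{cor}
The proportion of these $d$ zeros with argument at most $\theta$ is
\[
\frac6\pi\Big(\theta-\frac\pi3+2\arg\kappa(q)\Big)+O(1/k).
\]
\end{cor}

Thus the zeros are not uniformly distributed on the arc, in contrast to the
zeros of the Eisenstein series.

The first few levels can be treated directly, see Section \ref{small proof}.
We include them for completeness, cf.\ the computations in \cite{M}.

\begin{theorem}\label{small}
If $k\leq10$ is non-exceptional, then all roots of $Q_k$ lie in $(0,1728)$.
\end{theorem}

\begin{rem}\label{gap}
For $11\leq k\leq499$, formula \eqref{exp} gives $Q_k$ as a polynomial of degree
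at most $83$ with rational coefficients. Sturm's algorithm would decide each of
these remaining cases.
\end{rem}

\section{Proofs}\label{proof sec}
\subsection{Proof of Theorem \ref{res}}\label{res proof}
We trade powers of $z$ for derivatives in $\tau$, as is customary for Jacobi
forms, see \cite{EZ}. Since $\Theta(z)=z+O(z^3)$, we have
\[
\Res_{z=0}\frac{\sin2\pi\nu z}{\Theta(z)^n}\,dz
=\nu\sum_{i=0}^mP_i(\tau)\Big(\frac{\nu^2}{2n}\Big)^i,
\qquad P_m=\frac{2\pi(-8\pi^2n)^m}{(n-1)!},
\]
where the holomorphic functions $P_i$ do not depend on $\nu$. Let
$\mathcal P=\sum_iP_iD^i$. If $\nu$ runs over a real arithmetic progression and
the constants $c_\nu$ are bounded, then
\begin{equation}\label{P}
\mathcal P\Big(\sum_\nu c_\nu\,\nu\, q^{\nu^2/2n}\Big)=
\Res_{z=0}\frac{\sum_\nu c_\nu\,q^{\nu^2/2n}\sin2\pi\nu z}{\Theta(z)^n}\,dz .
\end{equation}

First take $\nu\in a+n\Z$ and $c_\nu=1$. The numerator and the denominator on the
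right have period $1$, and both are multiplied by $q^{-n/2}e^{-2\pi inz}$ under
$z\mapsto z+\tau$. Their ratio is an elliptic function with no poles outside
$\La$, so its residue vanishes. Hence the operator
$f\mapsto\eta^{-3}\mathcal P(\eta^3f)$ annihilates $\chi_1,\dots,\chi_m$. It has
order $m$ and leading coefficient $P_m$, and therefore
\[
\eta^{-3}\mathcal P(\eta^3f)=P_m\frac{W(\chi_1,\dots,\chi_m,f)}{W(\chi_1,\dots,\chi_m)}.
\]
For $f=1$ the right side is $(-1)^mP_mF_k$.

Next take $\nu=(2r+1)\la/2$ and $c_\nu=(-1)^r$, $r\geq0$. By \eqref{sum}, formula
\eqref{P} becomes
$\frac\la2\,\mathcal P(\eta^3)=\pi\eta^3\Res_{z=0}\psi_\La\,dz$.
This proves the first statement. The second one follows from the expansion
\[
\sigma(z)=z\exp\Big(\sum_{r\geq2}\frac{B_{2r}E_{2r}}{2r\,(2r)!}(2\pi iz)^{2r}\Big).
\]

\subsection{Proof of Theorem \ref{main}}\label{main proof}
Throughout this section $k\geq500$ is non-exceptional, so $n>1000$. We put
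$\tau=e^{i\theta}$ with $\pi/3\leq\theta\leq\pi/2$. Set
\[
\alpha=\frac{\pi\la}2,\qquad U_r=\frac{\sin(2r+1)\alpha}{\sin\alpha}.
\]
We have $\sin\alpha\neq0$. The only properties of the numbers $U_r$ used in the
estimates are
\[
U_0=1,\qquad -1\leq U_1\leq3,\qquad |U_r|\leq2r+1 .
\]
For a nome $v$ and $X\geq0$ define
\begin{gather*}
g(u)=\sum_{r\geq0}(-1)^rU_r\,v^{r(r+1)/2}\cosh(2r+1)u,\\
h(x)=\cosh x\prod_{s\geq1}\Big(1+\frac{4v^s\sinh^2x}{(1+v^s)^2}\Big),\\
A(v,X)=\frac1{\sqrt{2\pi e}\,(v)_\infty^3}\int_{-\la X}^{\la X}g(u)\,h(u/\la)^{-n}\,du .
\end{gather*}
We need two choices of the parameters. Writing $|v_i|=e^{-2L_i}$, they are
\begin{align*}
v_1&=q,& L_1&=\pi\sin\theta,& X_1&=\frac\pi2\tan\frac\theta2,\\
v_2&=-e^{-2L_2},& L_2&=\frac\pi2\cot\frac\theta2,& X_2&=\frac\pi2\cot\theta .
\end{align*}
In both cases $\pi/2\leq L_i\leq\pi$ and $X_i\leq L_i/2$. Also $|q|<0.00434$. Put
\[
A_i=A(v_i,X_i),\qquad \kappa_i=\kappa(v_i),\qquad
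\varrho=\frac{\kappa_2}{2|\kappa_1|\sin(\theta/2)} .
\]
The number $A_2$ is real and $\varrho$ is positive.

\begin{lem}\label{hex}
There is a real constant $C\neq0$, independent of $\theta$, such that
\begin{equation}\label{three}
\frac{e^{im\theta}F_k(e^{i\theta})}{C|\kappa_1|^n}
=\re\big(e^{i\phi(\theta)}A_1\big)+(-1)^m(1-\cos\theta)\,\varrho^nA_2 .
\end{equation}
\end{lem}
\begin{proof}
The only pole of $\psi_\La$ in the Voronoi cell of $\La=\Z+\Z\tau$ is $0$. The
sides of the cell, oriented counterclockwise, are
\[
z=\om\Big(\frac12+\frac{ix}\pi\Big),\qquad -X\leq x\leq X,
\]
where $X=X_1$ for $\om=\pm1,\pm\tau$, and $X=X_2$ for $\om=\pm(\tau-1)$. The lattice
$\om^{-1}\La$ is $\Z+\Z\tau'$ with $\tau'=\tau$, $-1/\tau$ and $1/(1-\tau)$
respectively. The corresponding nomes $v$ are $q$, $\bar q$ and $v_2$.

Consider $\vartheta$ with nome $v$. By \eqref{prod},
\[
\Theta\Big(\frac12+\frac{ix}\pi\Big)=\frac{h(x)}{\pi\kappa(v)} .
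\]
This function is even in $x$. By \eqref{sum}, the even part of
$\Theta(\la/2+i\la x/\pi)$ is $g(\la x)\sin\alpha/(\pi(v)_\infty^3)$. Using the
homogeneity of $\psi$, we find that the integral of $\psi_\La\,dz$ over the side
equals
\[
i\,\pi^{n-2}\la^{-1}\sqrt{2\pi e}\,\sin\alpha\cdot\om^{-2m}\kappa(v)^nA(v,X).
\]
It remains to add the six sides, to multiply by $\tau^m$, and to use Theorem
\ref{res} and the identity $(\tau-1)^2=-4\tau\sin^2(\theta/2)$.
\end{proof}

\begin{lem}\label{phase}
The function $\phi$ increases strictly from $m\pi/3$ to $m\pi/2$. We have
\begin{equation}\label{rho}
\varrho^{-4}\geq2\cos\Big(\frac\pi3-\frac32\Big(\theta-\frac\pi3\Big)\Big).
\end{equation}
If $\theta=\theta_l>\pi/3$, then $\varrho^n<0.17$.
\end{lem}
\begin{proof}
From $D\log\kappa(q)=-4\sum_{s\geq1}sq^s/(1-q^{2s})$ we get
$|D\log\kappa(q)|<0.0176$. Hence the derivative of $4\arg\kappa_1$ with respect to
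$\theta$ has modulus less than $8\pi\cdot0.0176<1/2$. Since $q$ is real at both ends
of the arc, the first claim follows. Moreover, the angle
\[
\beta=\pi-2\theta-4\arg\kappa_1
\]
decreases from $\pi/3$ to $0$, with derivative less than $-3/2$.

Let $e_\om=\wp(\om/2)$ for $\om=1,\tau,\tau-1$. The classical expressions of the
differences of the $e_\om$ by theta constants give
$\prod_{\om'\neq\om}(e_\om-e_{\om'})=(\pi\kappa(v)/\om)^4$, with $v$ as in the previous
proof. The reciprocals of these three products add up to zero. Dividing this
relation by $\tau^2$, we obtain
\[
2\re(\tau^{-2}\kappa_1^{-4})+16\sin^4(\theta/2)\,\kappa_2^{-4}=0,
\qquad\text{that is,}\qquad \varrho^{-4}=2\cos\beta .
\]
This proves \eqref{rho}.

If $\theta=\theta_l>\pi/3$, then
\[
\frac\pi3\leq\phi(\theta)-\phi(\pi/3)
=\frac n4\Big(\frac\pi3-\beta\Big)-\Big(\theta-\frac\pi3\Big),
\]
so $\pi/3-\beta\geq4\pi/3n$. The function $f(t)=\log(2\cos(\pi/3-t))$ is increasing and
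concave on $[0,\pi/3]$, and $f(0)=0$. Therefore
\[
-n\log\varrho\geq\frac n4f\Big(\frac{4\pi}{3n}\Big)\geq250f\Big(\frac\pi{750}\Big)>1.8 .\qedhere
\]
\end{proof}

We turn to the integrals. Put $c(L)=4e^{-2L}(1-e^{-2L})^{-3}$ and, as long as
$c(L)\sinh^2x<1$,
\[
\Gamma(x,L)=\log\cosh x+\log\big(1-c(L)\sinh^2x\big)-\frac{x^2}L .
\]
This function increases with $L$. It is concave as a function of $x^2$, because
$\cosh x$ is a product of factors $1+bx^2$ with $b>0$, and $\sinh^2x$ is convex in
$x^2$. So its minimum on an interval of non-negative $x$ is attained at an endpoint.

If $|v|\leq e^{-2L}$, then
\begin{equation}\label{aux}
\sum_{s\geq1}\Big|\frac{4v^s}{(1+v^s)^2}\Big|\leq c(L),\qquad
|\log(v)_\infty|\leq\frac{|v|}{(1-|v|)^2}.
\end{equation}

\begin{lem}\label{far}
Let $(v,L,X)=(v_i,L_i,X_i)$ with $i=1$ or $2$, and let $0\leq x_0\leq X$. Suppose that
$\Gamma(x,L)\geq\gamma$ on $[x_0,X]$, where $\gamma$ is real. Then the range
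$|u|\geq\la x_0$ contributes at most $3ne^{-\gamma n}$ to $A(v,X)$ in absolute value.
\end{lem}
\begin{proof}
Let $y=u/L$, so that $|y|\leq\la/2$. We have
\[
|g(u)|\leq e^{L/4+u^2/L}\sum_{\nu\in\Z+1/2}|\nu|\,e^{-L(\nu-y)^2}.
\]
The sum of a non-negative unimodal function over a coset of $\Z$ is at most its
integral plus its maximum. Writing $|\nu|\leq|y|+|\nu-y|$, we bound the last sum by
\[
|y|\big(1+\sqrt{\pi/L}\big)+1/L+2/\sqrt{2eL}<1.21\la+1.33 .
\]
Hence $|g(u)|\leq3\la e^{u^2/L}$. By \eqref{aux}, we have
$e^{u^2/L}|h(u/\la)|^{-n}\leq e^{-n\Gamma(u/\la,L)}$ and $|(v)_\infty|^{-3}<1.16$. The range
of integration has length at most $\pi\la$, and $1.16\,\pi<\sqrt{2\pi e}$.
\end{proof}

We need the value
\begin{equation}\label{val}
\Gamma(0.36,\,2.65)=0.01179\ldots
\end{equation}
and the table below. In each row, $X_i\leq X$ and $L_i\geq L$ on the indicated range
of $\theta$, by monotonicity. The last column comes from \eqref{rho}.
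\[
\begin{array}{c|c|c|c|r|c}
i&\theta&X&L&\Gamma(X,L)>&-\log\varrho>\\ \hline
1&[60^\circ,72^\circ]&1.142&2.720&0.030&\\
1&[72^\circ,90^\circ]&1.571&2.987&0.030&\\
2&[60^\circ,61^\circ]&0.907&2.666&0.030&\\ \hline
2&[61^\circ,65^\circ]&0.871&2.465&0.002&0.011\\
2&[65^\circ,70^\circ]&0.733&2.243&-0.023&0.049\\
2&[70^\circ,80^\circ]&0.572&1.872&-0.058&0.086\\
2&[80^\circ,90^\circ]&0.277&1.570&-0.027&0.137
\end{array}
\]

\begin{lem}\label{near}
Let $i=1$, or let $i=2$ and $\theta\leq61^\circ$. Then
\[
A_i=\sum_{r\geq0}(-1)^rU_r\,v_i^{r(r+1)/2}J_r+R,\qquad |R|<0.025,
\]
where the numbers $J_r$ satisfy
\[
|J_r-e^{2r(r+1)}|\leq\mu_r-e^{2r(r+1)},\qquad \mu_r=1.09\cdot72^{r(r+1)/2}.
\]
In particular, $|J_r|\leq\mu_r$ and $\re J_0\geq0.91$.
\end{lem}
\begin{proof}
Here $X_i>0.36$ and $L_i>2.65$, so $|v_i|<0.005$. Let $R$ be the contribution of
$|u|\geq0.36\la$. By \eqref{val} and the first three rows of the table,
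$\Gamma(x,L_i)>0.0117$ on $[0.36,X_i]$. Lemma \ref{far} gives
$|R|\leq3000\,e^{-11.7}<0.025$.

Let $|x|\leq0.36$. By \eqref{aux}, by concavity and by \eqref{val},
\[
\Big|\log h(x)-\frac{x^2}2\Big|\leq\frac{x^2}2-\frac{x^2}{2.65}-\Gamma(x,2.65)\leq0.032\,x^2 .
\]
Put $w(u)=(v_i)_\infty^{-3}h(u/\la)^{-n}$ for $|u|\leq0.36\la$, and $w(u)=0$ otherwise.
Then for all real $u$,
\[
|w(u)-e^{-u^2/2}|\leq e^{-u^2/2}\big(e^{0.0152+0.032u^2}-1\big).
\]
Indeed, for $|u|\leq0.36\la$ this follows from $|e^t-1|\leq e^{|t|}-1$, and for the other
$u$ the factor in parentheses exceeds $1$. The required expansion holds with
\[
J_r=\frac1{\sqrt{2\pi e}}\int_{-\infty}^\infty w(u)\cosh(2r+1)u\ du .
\]
Now apply the formula
$\int e^{-bu^2/2}\cosh au\ du=\sqrt{2\pi/b}\ e^{a^2/2b}$ with $b=1$ and with $b=0.936$.
For the latter value, $e^{0.0152}\,b^{-1/2}e^{(1/b-1)/2}<1.09$ and $e^{4/b}<72$.
\end{proof}

\begin{lem}\label{A1}
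We have $\re A_1>0.3$ on the whole arc.
\end{lem}
\begin{proof}
We use Lemma \ref{near}. Suppose first that $\re q\geq0$. Then $\cos\theta\leq1/4$ and
$|q|<0.0023$. The terms with $r\geq1$ have total modulus at most
\[
1.09\sum_{r\geq1}(2r+1)\,0.1656^{r(r+1)/2}<0.57 .
\]
Hence $\re A_1>0.91-0.57-0.025>0.3$.

Suppose now that $\re q<0$. The terms with $r\geq2$ have total modulus at most
\[
1.09\sum_{r\geq2}(2r+1)\,0.3125^{r(r+1)/2}<0.18 .
\]
Consider the term $-U_1qJ_1$. If $U_1\leq0$, its modulus is at most $|q|\mu_1<0.35$. If
$U_1>0$, then $-U_1qe^4$ has positive real part, so the real part of the term exceeds
$-3|q|(\mu_1-e^4)>-0.32$. In both cases $\re A_1>0.91-0.35-0.18-0.025>0.3$.
\end{proof}

\begin{lem}\label{A2}
If $\theta=\theta_l>\pi/3$, then $(1-\cos\theta)\,\varrho^n|A_2|<0.3$.
\end{lem}
\begin{proof}
If $\theta\leq61^\circ$, then Lemma \ref{near} gives
\[
|A_2|\leq0.025+1.09\sum_{r\geq0}(2r+1)\,0.36^{r(r+1)/2}<2.6 .
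\]
By Lemma \ref{phase}, the product in question is less than $0.52\cdot0.17\cdot2.6<0.23$.

If $\theta\geq61^\circ$, then the last four rows of the table and the equality
$\Gamma(0,L)=0$ show that $\Gamma(x,L_2)-\log\varrho>0.011$ on $[0,X_2]$. Lemma \ref{far} with
$x_0=0$ gives $\varrho^n|A_2|\leq3000\,e^{-11}<0.06$.
\end{proof}

We claim that the right side of \eqref{three} has sign $(-1)^l$ at $\theta_l$. For
$\theta_l>\pi/3$ this follows from Lemmas \ref{A1} and \ref{A2}. If $\theta_l=\pi/3$, then
$m=3l$, $\varrho=1$ and $A_1=A_2$, so the right side equals $\frac32(-1)^lA_1$, and Lemma
\ref{A1} applies again.

The right side of \eqref{three} is real and continuous. Hence it vanishes in each of the
$d$ intervals $(\theta_l,\theta_{l+1})$. This gives $d$ distinct roots of $Q_k$ in $(0,1728)$.
Since $Q_k\neq0$ and $\deg Q_k\leq d$, these roots are simple and there are no others.
The proof of Theorem \ref{main} is complete.

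\subsection{Proof of Theorem \ref{small}}\label{small proof}
For $k\leq4$ we have $d=0$, and the level $6$ is exceptional. For $k=5,7,8,9,10$ we have
$d=1$. Let $F_k$ be proportional to $1+c_1q+O(q^2)$. By \eqref{Q}, the root of $Q_k$ is
\[
j_0=720+240\delta-504\epsilon-c_1 .
\]

To find $c_1$ we use the formula
\[
\Res_{y=0}\frac{\sin ay}{\sin^{2N}y}\,dy=\frac a{(2N-1)!}\prod_{s=1}^{N-1}(4s^2-a^2).
\]
Both sides are polynomials in $a$ with the same leading term. The left side vanishes
for even integers $a$ with $|a|<2N$, since the integrand is then $\pi$-periodic and
decays in the imaginary direction. This proves the formula.

By \eqref{prod}, $\pi\Theta(y/\pi)=\sin y+4q\sin^3y+O(q^2)$. Substitution into Theorem
\ref{res} gives
\[
c_1=3-\frac{4n(n-2)}{n-4}-3\prod_{s=1}^m\frac{9n-4s^2}{n-4s^2}.
\]
For $k=5,7,8,9,10$ the integer part of $j_0$ is therefore $1211$, $1339$, $432$, $1281$,
$473$ respectively. All five roots lie in $(0,1728)$.

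\begin{thebibliography}{MMO}
\bibitem[EZ]{EZ} M. Eichler, D. Zagier, \emph{The theory of Jacobi forms},
Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[MMS]{MMS} S. Mathur, S. Mukhi, A. Sen, \emph{On the classification of
rational conformal field theories}, Phys. Lett. B 213 (1988), 303--308.

\bibitem[M]{M} A. Milas, \emph{Modular forms and almost linear dependence of
graded dimensions}, arXiv:math/0609308.

\bibitem[MMO]{MMO} A. Milas, E. Mortenson, K. Ono, \emph{Number theoretic
properties of Wronskians of Andrews--Gordon series}, arXiv:math/0512623.

\bibitem[RS]{RS} F. K. C. Rankin, H. P. F. Swinnerton-Dyer, \emph{On the zeros of
Eisenstein series}, Bull. London Math. Soc. 2 (1970), 169--170.

\bibitem[WW]{WW} E. T. Whittaker, G. N. Watson, \emph{A course of modern
analysis}, 4th ed., Cambridge University Press, 1927.

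\bibitem[Z]{Z} Y. Zhu, \emph{Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. 9 (1996), 237--302.
\end{thebibliography}

\end{document}
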